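# Quiver coefficients for orthogonal and symplectic quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buch and Fulton expanded the classes of equioriented quiver loci in products of Schur functions. Buch defined such quiver coefficients for all acyclic quivers and conjectured that their signs alternate. Derksen and Weyman introduced symmetric quivers, whose representations carry a bilinear form. We prove the analogue of Buch's conjecture for symmetric quivers of finite type in every orientation, working in $K$-theory when the form is skew-symmetric and in cohomology when it is symmetric. The coefficients are computed by counting sequences of increasing tableaux. For equioriented quivers we obtain a stronger expansion, in which one factor is a $K$-theoretic Schur $P$-function or a Schur $Q$-function.

## 1 Introduction

### 1.1 Quiver coefficients

All varieties in this article are complex. Consider a quiver with vertices $0,1,\dots,n$ and a single arrow, called arrow $i$, between $i-1$ and $i$ for each $1\le i\le n$. Arrow $i$ is *inward* if it points to $i-1$ and *outward* if it points to $i$. Fix vector spaces $E_i=\mathbb C^{e_i}$ and set $H_i=\bigoplus_{i\to j}E_j$. Let $\mathrm{GL}(e)=\prod_i\mathrm{GL}(E_i)$, with diagonal torus $\mathbb T$.

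Write $G_\nu$ for the stable Grothendieck polynomial of a partition $\nu$. By [Bu3, §3], each virtual representation of $\mathrm{GL}(e)$ has a unique, possibly infinite, expansion

$$\sum_{\mu}c_\mu\prod_{i=0}^nG_{\mu_i}(E_i^*-H_i^*),\tag{1.1}$$

where $\mu=(\mu_0,\dots,\mu_n)$ and $\mu_i$ is a partition with at most $e_i$ rows. The same holds in equivariant cohomology with Schur functions $s_{\mu_i}$ in place of $G_{\mu_i}$. For the class of an orbit closure, the integers $c_\mu$ are called *quiver coefficients*. (Our convention is that of [Bu3] for the opposite quiver.) Set $|\mu|=\sum_i|\mu_i|$.

Buch conjectured that the expansion is finite and that its lowest-degree coefficients are nonnegative. He also conjectured that the signs alternate when the orbit closure has rational singularities [Bu3, Conjecture 1.1]. The model case goes back to [BF, Bu1]:

**Theorem 1.1** (See [KMS, Bu2, Mi, BKSTY]). Suppose all arrows point the same way, and let $\Omega$ be the closure of an orbit of quiver representations. Then $(-1)^{|\mu|-\operatorname{codim}\Omega}c_\mu$ is the size of an explicit set of sequences of increasing tableaux.

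For other orientations, [BR, KKR] give formulas in terms of non-symmetric Schubert and Grothendieck polynomials.

### 1.2 Symmetric quivers

Fix a sign $\epsilon=\pm1$. Let $\mathrm{Rep}$ be the space of tuples $v=(\omega,\varphi_1,\dots,\varphi_n)$, where $\varphi_i$ is a linear map along arrow $i$ and $\omega$ is a bilinear form on $E_0$ with $\omega^T=\epsilon\omega$. The group $\mathrm{GL}(e)$ has finitely many orbits on $\mathrm{Rep}$. From now on, $\Omega$ is the closure of one of them.

Derksen and Weyman [DW] showed that the connected symmetric quivers of finite type are those of type A. If the number of vertices is even, then the representation space is $\mathrm{Rep}$, possibly after dualizing every $E_i$. If it is odd, then $\omega$ is a fixed nondegenerate form. We reduce the odd case to the even one in Section 5.

We treat two settings together.

- In the *skew case*, $\epsilon=-1$ and $\beta=-1$. Here $[\Omega]$ is the class of the structure sheaf in equivariant $K$-theory.
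- In the *symmetric case*, $\epsilon=1$ and $\beta=0$. Here $[\Omega]$ is the equivariant cohomology class and $G_\nu$ means $s_\nu$.

Define $c_\mu(\Omega)$ by expanding $[\Omega]$ as in (1.1).

Formulas for $n=0$ go back to [HT, JLP]. When the maps $\varphi_i$ form a flag in $E_0$, one obtains the polynomials of Wyser and Yong [WY], studied further in [HMP, Ma, MP]. In general, Kinser, Lanini, and Rajchgot [KLR, Theorem 1.1] relate $[\Omega]$ to the class of an orbit closure in $\mathrm{GL}_d/\mathrm{O}_d$ or $\mathrm{GL}_d/\mathrm{Sp}_d$. Their theorem does not address signs, and to our knowledge the analogue of Buch's conjecture has been open. We prove it:

**Theorem 1.2.** For every orientation and every $\Omega$, only finitely many $c_\mu(\Omega)$ are nonzero, and $(-1)^{|\mu|-\operatorname{codim}\Omega}c_\mu(\Omega)\ge0$.

We make no claim about $K$-theory when $\epsilon=1$. In that case $\Omega$ can fail to be normal or Cohen–Macaulay; see [KLR, §1.2].

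### 1.3 Factor sequences

Theorem 1.2 follows from a counting rule with three ingredients.

The first is an action on involutions. Let $\mathcal I_d$ be the set of involutions of $\{1,\dots,d\}$, required to be fixed-point-free in the skew case. Let $\theta\in\mathcal I_d$ be $(1,2)(3,4)\cdots$ in the skew case and the identity in the symmetric case. With $s_k=(k,k+1)$, define operators on the free module with basis $\{N_z:z\in\mathcal I_d\}$ by

$$N_zU_k=\begin{cases}2N_{zs_k}&\text{if }z(k)=k\text{ and }z(k+1)=k+1,\\ N_{s_kzs_k}&\text{in all other cases with }z(k)<z(k+1),\\ 0&\text{if }z(k)=k+1,\\ \beta N_z&\text{otherwise.}\end{cases}\tag{1.2}$$

All operators act on the right.

The second ingredient records the orientation. For $0\le i\le n$, define:

- $l_i=e_j$ if $j$ is the first outward arrow with $j>i$, and $l_i=0$ if there is none;
- $r_i=e_{j-1}$ if $j$ is the last inward arrow with $j\le i$, and $r_i=e_0$ if there is none.

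View an involution as a partial matching on a row of positions. At *stage* $i$, an interval of $m_i=l_i+e_i+r_i$ positions is *active*, and $U_k$ acts on the $k$th and $(k+1)$th active positions. (An empty active interval still has a location.) Starting from $2e_0$ positions, we enter stage $i$ by the following linear map $\iota_i$.

- The map $\iota_0$ makes all existing positions active and adds $l_0$ active positions on their left. It matches these with $l_0$ new inactive positions at the far left.
- If arrow $i$ is inward, then $\iota_i$ deactivates the last $r_{i-1}$ active positions and adds $e_i$ active positions just after the remaining ones. It matches these with $e_i$ new inactive positions at the far right.
- If arrow $i$ is outward, then $\iota_i$ deactivates the first $e_{i-1}$ active positions and adds $l_i$ active positions just before the remaining ones. It matches these with $l_i$ new inactive positions at the far left.

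New positions are always matched in increasing order. At stage $n$ there are $2\sum_ie_i$ positions.

The third ingredient is an involution attached to $\Omega$. For $v\in\mathrm{Rep}$, we build a nondegenerate form $M_i(v)$ on $W_i=\bigoplus_{j\le i}(E_j\oplus E_j^*)$, together with an order on the summands, which we call *blocks*. Begin with the order $E_0,E_0^*$ and the matrix

$$M_0(v)=\begin{pmatrix}\omega&I\\ \epsilon I&0\end{pmatrix}.$$

Given $M_{i-1}(v)$, take its orthogonal sum with the hyperbolic form $\left(\begin{smallmatrix}0&I\\ \epsilon I&0\end{smallmatrix}\right)$ on $E_i\oplus E_i^*$. Let $M_i(v)$ be the pullback of this sum along $1+\varphi_i$, where $\varphi_i$ is extended by zero on the other blocks. If arrow $i$ is inward, put $E_i$ just before $E_{i-1}$ and put $E_i^*$ last. If it is outward, put $E_i$ just after $E_{i-1}$ and put $E_i^*$ first. Write $M(v)=M_n(v)$.

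An inversion $p<q$ of $z\in\mathcal I_d$ is *proper* unless we are in the skew case and $z(p)=q$.

**Definition 1.3.** Choose $v$ in the dense orbit of $\Omega$. Let $z(\Omega)$ be the unique element of $\mathcal I_{\dim W_n}$ that has no proper inversion inside a block, and whose permutation matrix has the same northwest block ranks as $M(v)$. In the symmetric case, let $\kappa(\Omega)$ be $e_0$ minus half the number of fixed points of $z(\Omega)$.

An *increasing tableau* is a filling of a Young diagram by positive integers that increase strictly along rows and columns. For such a tableau $T$, let $U_T$ be the product of the $U_k$ over its entries, taking the first row first and reading each row from right to left.

**Definition 1.4.** A *factor sequence* for $\Omega$ is a sequence $(T_0,\dots,T_n)$ of increasing tableaux, with all entries of $T_i$ less than $m_i$, such that

$$N_\theta\,\iota_0\,U_{T_0}\,\iota_1\,U_{T_1}\cdots\iota_n\,U_{T_n}$$

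is a nonzero multiple of $N_{z(\Omega)}$.

**Theorem 1.5.** Let $a_\mu$ be the number of factor sequences for $\Omega$ in which $T_i$ has shape $\mu_i$ for all $i$. Then

$$c_\mu(\Omega)=\begin{cases}(-1)^{|\mu|-\operatorname{codim}\Omega}\,a_\mu&\text{in the skew case},\\ 2^{\kappa(\Omega)}\,a_\mu&\text{in the symmetric case.}\end{cases}$$

**Example 1.6.** In the skew case, take one outward arrow, $(e_0,e_1)=(2,1)$, and $\Omega=\{\omega=0\}$. The map $\iota_0$ sends $\theta$ to $(1,2)(3,4)(5,6)$, and $z(\Omega)=(1,2)(3,5)(4,6)$. The active intervals are $[2,6]$ and $[4,6]$. The factor sequences are $(\boxed3,\emptyset)$, $(\emptyset,\boxed1)$, and $(\boxed3,\boxed1)$. Hence

$$[\Omega]=G_1(E_0^*-E_1^*)+G_1(E_1^*)-G_1(E_0^*-E_1^*)\,G_1(E_1^*).$$

### 1.4 Shifted factor sequences

Suppose all arrows are inward. The symmetric quiver is then the equioriented chain

$$E_n\to\cdots\to E_0\xrightarrow{\ \omega\ }E_0^*\to\cdots\to E_n^*.$$

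For an increasing shifted tableau $S$, let $U_S$ be the product of the $U_k$ over its entries, taking the last row first and reading each row from left to right. A *shifted factor sequence* is defined as in Definition 1.4, with $T_0$ replaced by such a tableau $S$. Write $GP_\lambda$ for the $K$-theoretic Schur $P$-function of [IN], and $Q_\lambda$ for the Schur $Q$-function.

**Theorem 1.7.** Assume all arrows are inward. In the skew case and the symmetric case, respectively,

$$[\Omega]=\sum(-1)^{|\lambda|+|\mu|-\operatorname{codim}\Omega}\,GP_\lambda(E_0^*)\prod_{i=1}^nG_{\mu_i}(E_i^*-E_{i-1}^*),$$

$$[\Omega]=\sum2^{\kappa(\Omega)-\ell(\lambda)}\,Q_\lambda(E_0^*)\prod_{i=1}^ns_{\mu_i}(E_i^*-E_{i-1}^*).$$

The sums run over shifted factor sequences $(S,T_1,\dots,T_n)$ for $\Omega$, with shapes $(\lambda,\mu_1,\dots,\mu_n)$. The products for the distinct shapes that occur are linearly independent. In the second sum, $\ell(\lambda)\le\kappa(\Omega)$.

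This is an orthogonal and symplectic version of the Buch–Fulton formula.

**Example 1.8.** In the symmetric case with $(e_0,e_1)=(2,2)$, consider the orbit where $\omega$ is nondegenerate and the image of $\varphi_1$ is an isotropic line. Then $z(\Omega)=(1,3)(2,7)(4,8)$ and $\kappa(\Omega)=1$. The shifted factor sequences are $(\boxed1,\boxed2)$ and $(\emptyset,T)$, where $T$ is the column with entries $1,2$. Thus

$$[\Omega]=Q_1(E_0^*)\,s_1(E_1^*-E_0^*)+2s_{11}(E_1^*-E_0^*)=2c_2(E_1^*)-2c_2(E_0^*).$$

The article is organized as follows. Section 2 collects the known results that we use and proves two algebraic lemmas. Section 3 expresses $[\Omega]$ as a coefficient in a product of operators. Section 4 rewrites that product using symmetric functions and proves the theorems above. Section 5 treats two variations.

## 2 Preliminaries

### 2.1 Hecke words

The operators (1.2) satisfy the braid relations and $U_k^2=\beta U_k$; see [RS] and [Ma, §1]. The words that carry $N_\theta$ to a nonzero multiple of $N_z$ are the *symplectic Hecke words* for $z$ in the skew case, and the *involution words* for $z$ in the symmetric case.

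To follow the action of a word, place a token on each position. Exchange the tokens on positions $k$ and $k+1$ when the second rule in (1.2) applies, and otherwise leave them in place. Matched tokens stay matched. Two tokens are *inverted* if their positions form a proper inversion. If two tokens are inverted then so are their partners, where an unmatched token is its own partner.

**Lemma 2.1.** Suppose $N_zU_k\ne0$. After this step, the tokens on positions $k$ and $k+1$ are inverted. Tokens that were inverted before the step remain inverted and keep their left-to-right order. The last statement also holds for the maps $\iota_i$.

*Proof.* The first claim can be read off from (1.2), and the claim about $\iota_i$ is clear. Let $(p,q)$ be a proper inversion of $z$. We may assume $z(k)<z(k+1)$, as otherwise $z$ does not change. Then neither $(p,q)$ nor $(z(q),z(p))$ equals $(k,k+1)$, so $s_k$ preserves the order of both pairs. This handles the second rule. It also handles the first, where $zs_k=s_kz$. ∎

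### 2.2 Tableaux and generating functions

Let $x\oplus y=x+y+\beta xy$, with inverse operation $\ominus$. Set $h_k(x)=1+xU_k$, so that $h_k(x)h_k(y)=h_k(x\oplus y)$. Work on an interval of $m$ positions, numbered $1,\dots,m$. For a subinterval $J=[p+1,p+e]$ and variables $x=(x_1,\dots,x_e)$, define

$$R_J(x)=\prod_{a=1}^e h_{m-1}(x_a)\cdots h_{p+a}(x_a),\qquad L_J(x)=\prod_{a=1}^e h_{p+a-1}(x_a)\cdots h_1(x_a),$$

$$A(x)=\prod_{a=1}^eh_{m-1}(x_a)\cdots h_1(x_a).$$

The factors are ordered by increasing $a$. Distant generators commute, so

$$R_J(x)L_J(x)=A(x).\tag{2.1}$$

Fomin and Kirillov [FK] showed that $A(x)$ is symmetric in $x_1,\dots,x_e$. Write $\mathfrak G(t)=R_{[1,m]}(t)$. A *unit on* $J$ will mean a product of factors $h_k(\cdot)$ with $k,k+1\in J$.

**Lemma 2.2.** Let two adjacent subintervals carry variable lists $x$ (on the left) and $y$ (on the right). There is a unit $C(x,y)$ on their union, independent of the ambient interval, with

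$$\mathfrak G(\dots,y,x,\dots)=\mathfrak G(\dots,x,y,\dots)\,C(x,y).$$

Let $I,J$ be the positions of $x,y$ before this exchange, and $I',J'$ their positions after it.

(a) If the union is at the right end of the ambient interval, then $R_I(x)^{-1}R_{J'}(y)=\tau\,C(x,y)\,\tau'$ for units $\tau$ on $J$ and $\tau'$ on $I'$.

(b) If the union is at the left end, then $L_J(y)L_{I'}(x)^{-1}=\tau\,C(x,y)\,\tau'$ for units $\tau$ on $I$ and $\tau'$ on $J'$.

*Proof.* The symmetry of $A$ on the interval $[k,m]$ shows that $\mathfrak G(t)h_k(t_{k+1})$ is symmetric in $t_k$ and $t_{k+1}$. Hence $\mathfrak G(s_kt)=\mathfrak G(t)h_k(t_{k+1}\ominus t_k)$, and iterating defines $C(x,y)$.

For (a) and (b), we may take the union to be the ambient interval. Part (a) then restates

$$R_{J'}(y)R_{I'}(x)=R_I(x)R_J(y)\,C(x,y).$$

By (2.1) and the symmetry of $A$, this identity implies $L_I(x)L_J(y)=C(x,y)\,L_{J'}(y)L_{I'}(x)$, which gives (b). ∎

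Let $G_\nu$ and $GP_\lambda$ be taken with parameter $\beta$. For $\beta=0$ they are $s_\nu$ and $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$.

**Theorem 2.3** (See [BKSTY, Theorem 1], [Ma, Theorem 1.9], [HMP]). We have

$$A(x)=\sum_TG_{\operatorname{sh}(T)}(x)\,U_T,\qquad N_\theta A(x)=\sum_SGP_{\operatorname{sh}(S)}(x)\,N_\theta U_S.$$

The sums run over increasing tableaux $T$ and increasing shifted tableaux $S$ with entries less than $m$. In the second identity, $m$ is even and $\theta\in\mathcal I_m$.

The cited papers state these identities one permutation or involution at a time. The bound on the entries is automatic, because words for elements of $S_m$ or $\mathcal I_m$ only use letters less than $m$.

For a symmetric power series $F$, let $F(x/y)$ be its image under $p_k\mapsto\sum_a x_a^k-\sum_b y_b^k$. The one-variable factors of $A(x)$ commute, so $\log A(x)$ is linear in the power sums. Therefore $A(x/y)=A(x)A(y)^{-1}$, and Theorem 2.3 holds with $x/y$ in place of $x$.

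The *weight* of a one-dimensional $\mathbb T$-representation $\mathcal L$ is $1-[\mathcal L]$ in the skew case and $c_1(\mathcal L^*)$ in the symmetric case. Let $x^i$ and $y^i$ list the weights of $E_i$ and $H_i$. Then $F(E_i^*-H_i^*)$ means $F(x^i/y^i)$.

### 2.3 Borel orbits

Let $\mathcal X_d$ be the variety of invertible $d\times d$ matrices with $M^T=\epsilon M$. The group $B$ of invertible upper triangular matrices acts by $M\cdot b=b^TMb$. We use the following standard facts; see [RS, §10] and [WY].

- **(B1)** The orbits $X_z^\circ$ are indexed by $z\in\mathcal I_d$. The orbit $X_z^\circ$ consists of the matrices with the same northwest ranks as $z$. Write $X_z$ for its closure.
- **(B2)** The variety $X_z$ is stable under a block upper triangular group if and only if $z$ has no proper inversion inside a block.
- **(B3)** Suppose $N_zU_k$ is a nonzero multiple of $N_{z'}$ with $z'\ne z$. Then $\dim X_{z'}=\dim X_z-1$, and $X_z^\circ$ and $X_{z'}^\circ$ lie in a single orbit of the $k$th minimal parabolic subgroup.

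Suppose a torus acts on the basis vectors of $\mathbb C^d$ with weights $t=(t_1,\dots,t_d)$. Write $[X_z](t)$ for the class of the closure of $X_z$ in the space of all matrices with $M^T=\epsilon M$.

**Theorem 2.4** (See [Br, WY] and [MP, Theorem 1.5 and §3]). It holds that

$$\sum_{z\in\mathcal I_d}[X_z](t)\,N_z=N_\theta\,\mathfrak G(t).$$

This is the usual expansion of $[X_z]$ into Grothendieck polynomials (skew case) or Schubert polynomials (symmetric case), written as a generating function.

## 3 Zelevinsky forms

Encoding a quiver representation in one block matrix is an idea of Zelevinsky [Ze], adapted to symmetric quivers in [KLR]. Our matrix $M(v)$ differs from the one used there, so we prove the properties that we need.

### 3.1 Orbits

Let $\mathcal P_i\subset\mathrm{GL}(W_i)$ be the block upper triangular group, and set $\mathcal P=\mathcal P_n$. The map $M$ is equivariant for the natural inclusion $\mathrm{GL}(e)\subset\mathcal P$.

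**Lemma 3.1.** If $M(v')\in M(v)\cdot\mathcal P$, then $v$ and $v'$ lie in the same orbit.

*Proof.* Suppose $M_i(v')=M_i(v)\cdot p$ with $p\in\mathcal P_i$. We show by induction that there is an isomorphism $(g_0,\dots,g_i)$ from $v'$ to $v$ on the vertices $0,\dots,i$, where $g_i$ is the diagonal block of $p$ at $E_i$. This is clear for $i=0$.

For $i>0$, put $q=(1+\varphi_i)\,p\,(1+\varphi_i')^{-1}$. This is an isometry between the orthogonal sums used to define $M_i(v')$ and $M_i(v)$. It preserves the coarser flag in which $E_{i-1}$ and $E_i$ are merged into one block $Z$.

Let $Y=W_{i-1}\oplus E_i$ if arrow $i$ is inward, and $Y=W_{i-1}\oplus E_i^*$ if it is outward. In the first case $Y$ belongs to the flag, and in the second case $Y^\perp=E_i^*$ does. So $q$ preserves both $Y$ and $Y^\perp$. It therefore induces an isometry in $\mathcal P_{i-1}$ on $Y/Y^\perp=W_{i-1}$. Induction provides $g_0,\dots,g_{i-1}$.

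It remains to examine the maps induced by $p$ and $q$ on $Z$.

If arrow $i$ is inward, then $q(u+\varphi_i'u)=g_iu+\varphi_ig_iu$ for $u\in E_i$. Also $q$ acts on $Z/E_i$ by $g_{i-1}$. Hence $g_{i-1}\varphi_i'=\varphi_ig_i$.

If arrow $i$ is outward, then $q$ acts on $E_{i-1}\subset Z$ by $g_{i-1}$. So $p(u-\varphi_i'u)=(1-\varphi_i)g_{i-1}u$ for $u\in E_{i-1}$. Reducing modulo $E_{i-1}$ gives $g_i\varphi_i'=\varphi_ig_{i-1}$. ∎

### 3.2 Transverse families

Take a set of standard basis vectors of $W_n$ that is closed under passing to dual vectors, and list it in any order. Identify its span with $\mathbb C^d$, and let $t$ be the list of its weights. Let $V$ be a representation of $\mathbb T$.

**Definition 3.2.** A $\mathbb T$-equivariant morphism $f:V\to\mathcal X_d$ is *transverse*, with *generic involution* $\zeta$, if $(v,b)\mapsto f(v)\cdot b$ is a smooth morphism $V\times B\to X_\zeta$. In this case set

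$$\Phi(f)=\sum_{X_z\subseteq X_\zeta}[f^{-1}(X_z)]\,N_z.$$

The preimages here are reduced, by smoothness. The next lemma is a version of the ratio formula of [KMS].

**Lemma 3.3.** If $f$ is transverse and $X_z\subseteq X_\zeta$, then $[X_z](t)=[X_\zeta](t)\,[f^{-1}(X_z)]$. Moreover, $[X_\zeta](t)\neq0$.

*Proof.* The image $O$ of $V\times B$ is a smooth open subset of $X_\zeta$. By the self-intersection formula, the restriction of $[X_z]$ to $O$ is $[X_z\cap O]$ times the Euler class of the normal bundle of $O$. That Euler class is the restriction of $[X_\zeta]$. Pulling back to $V\times B$ and restricting to $V\times\{1\}$ gives the identity.

The form $f(0)$ is $\mathbb T$-invariant, so it pairs each basis vector only with its dual. The $\mathbb T$-invariant tangent vectors to $\mathcal X_d$ at $f(0)$ are supported on the same entries. They are therefore tangent to the orbit of $f(0)$ under diagonal matrices. Thus the normal space at $f(0)$ has no trivial character, and its Euler class is nonzero. ∎

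**Lemma 3.4.** Let $f$ be transverse with generic involution $\zeta$. Form $f^+$ by adding a hyperbolic plane, with one new basis vector at an end of the list and the other anywhere. Let $\iota$ add the corresponding matched pair to an involution. Then $f^+$ is transverse with generic involution $\zeta\iota$, and $\Phi(f^+)=\Phi(f)\,\iota$. The map $\iota$ preserves differences of orbit dimensions.

*Proof.* Inverting a matrix and reversing the order of the basis exchanges the two ends and respects $B$-orbits. So we may assume that the new vectors are $v_p$ and $v_{d+2}$ in the basis $v_1,\dots,v_{d+2}$. Let $B^+$ be the larger triangular group. Let $Z\subset\mathcal X_{d+2}$ be the union of the orbits $X^\circ_{z\iota}$. Consider the surjection

$$\psi:\mathcal X_d\times B^+\to Z,\qquad(M',b)\mapsto(M'\oplus\text{hyperbolic plane})\cdot b.$$

It satisfies $\psi^{-1}(X^\circ_{z\iota})=X_z^\circ\times B^+$. We claim that $\psi$ is smooth.

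A form $M$ lies in $Z$ exactly when the line $\langle v_1,\dots,v_{d+1}\rangle^\perp$ contains a vector $u\in v_p+\langle v_1,\dots,v_{p-1}\rangle$. In particular, $Z$ is locally closed. For such $M$ the vector $u$ is isotropic, so the restriction $M'$ of $M$ to the span of the old basis vectors is nondegenerate.

The plane orthogonal to this span contains $u$. It also contains a unique $u^*$ with $M(u,u^*)=1$ that is isotropic (symmetric case) or has no $v_p$-component (skew case). Let $b\in B^+$ send $v_p\mapsto u$ and $v_{d+2}\mapsto u^*$ and fix the old basis vectors. Then $M\mapsto(M',b^{-1})$ is a section of $\psi$ passing through every point $(M',1)$.

Thus $Z$ is smooth, being a retract of a smooth variety, and $d\psi$ is onto at each $(M',1)$. The claim follows by $B^+$-equivariance.

Smoothness of $\psi$ gives the statement about dimensions, and also $\psi^{-1}(X_{z\iota})=X_z\times B^+$. The set $X_{\zeta\iota}\cap Z$ is open in $X_{\zeta\iota}$, so the composite

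$$V\times B\times B^+\to X_\zeta\times B^+\to X_{\zeta\iota}$$

is smooth. It factors through the smooth surjection onto $V\times B^+$ given by multiplication, so $f^+$ is transverse. Finally, $(f^+)^{-1}(X_{z\iota})=f^{-1}(X_z)$, and all other orbit closures in $X_{\zeta\iota}$ are disjoint from $Z$. ∎

**Lemma 3.5.** Let $f$ be transverse with generic involution $\zeta$. Let $F$ and $F'$ be spanned by adjacent intervals of basis vectors, with $F$ on the left, and with weights $x$ and $y$. Assume that $\zeta$ has no proper inversion in the union of these intervals. Define $f'$ on $V\times\operatorname{Hom}(F',F)$ by pulling $f(v)$ back along $1+\varphi$ and then listing $F'$ before $F$. Then $f'$ is transverse with generic involution $\zeta$, and $\Phi(f')=\Phi(f)\,C(x,y)$.

*Proof.* We have $f'(v,\varphi)=f(v)\cdot(1+\varphi)w$, where $w$ is the permutation matrix exchanging the two intervals. The map $(\varphi,b)\mapsto(1+\varphi)wb$ is an isomorphism onto the Bruhat cell $BwB$. By (B2), this cell preserves $X_\zeta$, so the action map $X_\zeta\times BwB\to X_\zeta$ is smooth.

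Hence $(v,b,c)\mapsto f(v)\cdot bc$ is smooth on $V\times B\times BwB$. It factors through the smooth surjection onto $V\times BwB$, so $f'$ is transverse.

Let $t'$ be the new list of weights. Theorem 2.4 and Lemma 2.2 give

$$\sum_z[X_z](t')N_z=\Big(\sum_z[X_z](t)N_z\Big)\,C(x,y).$$

By (B2) and (B3), the operator $C(x,y)$ preserves the span of the $N_z$ with $X_z\subseteq X_\zeta$. It also preserves the span of the other $N_z$. So both sums may be restricted to $X_z\subseteq X_\zeta$. By (B2) we have $[X_\zeta](t')=[X_\zeta](t)$. Now divide by this class, using Lemma 3.3. ∎

### 3.3 A product formula

Let $K_i$ be the block $E_{j-1}$, where $j\le i$ is the last inward arrow, or $E_0^*$ if there is none. Thus $\dim K_i=r_i$. Define

$$\Gamma_i=\begin{cases}\iota_i\,C(x^{i-1},x^i)&\text{if arrow $i$ is inward},\\ C(x^i,x^{i-1})\,\iota_i&\text{if arrow $i$ is outward}.\end{cases}$$

In the first case, $C$ acts on the last $e_{i-1}+e_i$ active positions of stage $i$. In the second, it acts on the first $e_{i-1}+e_i$ active positions of stage $i-1$.

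**Theorem 3.6.** The class $[\Omega]$ is the coefficient of $N_{z(\Omega)}$ in

$$N_\theta\,\mathfrak G(x^0,\ominus x^0)\,\iota_0\,\Gamma_1\cdots\Gamma_n.\tag{3.1}$$

*Proof.* We first check that $\omega\mapsto M_0$ is transverse with generic involution $\theta$. At $\omega=0$, an element $\left(\begin{smallmatrix}Y_1&Y_2\\0&Y_3\end{smallmatrix}\right)$ of the Lie algebra of $B$ changes the northeast block by $Y_1^T+Y_3$. It changes the southeast block by $Y_2^T+\epsilon Y_2$. Together with changes in $\omega$, these directions span the tangent space of $\mathcal X_{2e_0}$. Smoothness at all other points follows by equivariance, since $\mathbb T$ contracts the space of forms to $0$. By Lemma 3.3 and Theorem 2.4, $\Phi(M_0)=N_\theta\,\mathfrak G(x^0,\ominus x^0)$.

Now apply Lemma 3.4 for each pair added by a map $\iota_i$. Apply Lemma 3.5 for each factor $C$, with $F$ the head and $F'$ the tail of the arrow. The hyperbolic summand for an outward arrow is added before it is needed, but the intervening steps do not involve it. So the result is the family $M$.

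After arrow $i$ has been treated, the active interval consists of three blocks, in this order:

1. $E_j$, for the first outward arrow $j>i$, if there is one;
2. $E_i$;
3. $K_i$.

The generic involution $\theta\iota_0\cdots\iota_i$ has no proper inversion in the active interval. Indeed, new active positions on the left receive the smallest values, and new active positions on the right receive the largest. So Lemma 3.5 applies at each step. We conclude that $M$ is transverse, say with generic involution $\zeta$, and that $\Phi(M)$ equals (3.1).

Let $v$ lie in the dense orbit of $\Omega$. By (B1) and (B2), the closure of $M(v)\cdot\mathcal P$ is $X_{z(\Omega)}$. The standard flags in $E_i$ and $E_i^*$ are in general position, so $\mathrm{GL}(e)B$ is dense in $\mathcal P$. Hence $X_{z(\Omega)}\subseteq X_\zeta$. Taking preimages under a smooth map commutes with taking closures. Lemma 3.1 therefore gives $M^{-1}(X_{z(\Omega)})=\Omega$. ∎

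**Corollary 3.7.** For $j\ge1$, the involution $z(\Omega)$ maps the block $E_j^*$ into $E_{j-1}\cup E_j\cup\dots\cup E_n$.

*Proof.* Since $[\Omega]\ne0$, some word in the expansion of (3.1) produces $N_{z(\Omega)}$. The tokens matched with $E_j^*$ do not move before $\Gamma_j$. The factors $\Gamma_j,\dots,\Gamma_n$ only involve positions that end up in the listed blocks. ∎

## 4 Stable Grothendieck polynomials

The next identity plays the role of the stable component formulas in [KMS, Bu2]. Each factor $A$ acts on the full active interval of its stage.

**Theorem 4.1.** The class $[\Omega]$ is the coefficient of $N_{z(\Omega)}$ in

$$N_\theta\,\iota_0\,A(x^0/y^0)\,\iota_1\,A(x^1/y^1)\cdots\iota_n\,A(x^n/y^n).\tag{4.1}$$

*Proof.* We first show that the coefficient of $N_{z(\Omega)}$ in (3.1) is unchanged if we insert any units of the following kinds:

1. a unit on $E_0^*$, just after $\mathfrak G$;
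2. a unit on $E_i$, just before the factor $C$ in $\Gamma_i$;
3. a unit on $E_{i-1}$, just after the factor $C$ in $\Gamma_i$;
4. a unit on $E_n$, at the end.

Here each block refers to its positions at that point in the proof of Theorem 3.6.

Expand the product into words, and consider a nonzero term that takes a letter from an inserted unit. By Lemma 2.1, this letter leaves two inverted tokens in the relevant block. In cases 1, 3, and 4, no later factor moves them out of the block. In case 2, their partners are inverted and lie in $E_i^*$, where tokens never move. In every case the final involution has a proper inversion inside a block, so it is not $z(\Omega)$.

Let $R_i=R_J(x^i)$ and $L_i=L_J(x^i)$, computed at stage $i$ with $J=[l_i+1,l_i+e_i]$. A unit of the first kind turns $\mathfrak G(x^0,\ominus x^0)\,\iota_0$ into $\iota_0R_0$. Since $l_n=0$, the element $L_n$ is a unit of the fourth kind, and we append it.

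Suppose arrow $i$ is inward. By Lemma 2.2(a), we may replace $\Gamma_i$ by $\iota_i\,R_I(x^{i-1})^{-1}R_i$, where $I=[l_i+1,l_i+e_{i-1}]$ at stage $i$. By (2.1),

$$R_I(x^{i-1})^{-1}=L_I(x^{i-1})A(x^{i-1})^{-1}.$$

The factor $L_I$ only involves active positions retained from stage $i-1$, so $\iota_iL_I(x^{i-1})=L_{i-1}\iota_i$. Using (2.1) again, the replacement for $\Gamma_i$ is

$$R_{i-1}^{-1}\cdot A(x^{i-1})\,\iota_i\,A(x^{i-1})^{-1}\cdot R_i.$$

Suppose arrow $i$ is outward. By Lemma 2.2(b), we may replace $\Gamma_i$ by $L_{i-1}L_I(x^i)^{-1}\iota_i$, where $I=[e_{i-1}+1,e_{i-1}+e_i]$ at stage $i-1$. Now $L_I(x^i)^{-1}=A(x^i)^{-1}R_I(x^i)$. The factor $R_I$ only involves positions that stay active, so $R_I(x^i)\iota_i=\iota_iR_i$. The replacement for $\Gamma_i$ is therefore

$$R_{i-1}^{-1}\cdot A(x^{i-1})A(x^i)^{-1}\,\iota_i\cdot R_i.$$

In the resulting product, the factors $R_0,\dots,R_{n-1}$ cancel and $R_nL_n=A(x^n)$. At stage $i$, what remains is $A(x^i)$ together with one factor $A(x^j)^{-1}$ for each arrow $i\to j$. Their product is $A(x^i/y^i)$. ∎

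To match this formula with the basis in (1.1), we must bound the number of rows in each tableau.

**Lemma 4.2.** Let $w^0,\dots,w^n$ be words such that $N_\theta\,\iota_0U_{w^0}\cdots\iota_nU_{w^n}$ is a nonzero multiple of $N_{z(\Omega)}$. Then $w^i$ has no strictly increasing subsequence of length greater than $e_i$.

*Proof.* During stage $i$, call an active token *marked* if it is inverted with some active token on its right. By Lemma 2.1, marked tokens stay marked, and the token on active position $k$ is marked just after the letter $k$. So for each $a$, the number of marked tokens on the first $a$ active positions never decreases.

Suppose $k_1<\dots<k_s$ is a subsequence of $w^i$. By induction on $h$, at least $h$ of the first $k_h$ active tokens are marked after the letter $k_h$. Thus at least $s$ tokens are marked at the end of the stage. It suffices to find $l_i+r_i$ active tokens that are unmarked at that time.

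Let $j>i$ be the first outward arrow, and let $\mathcal A$ be the set of $l_i$ tokens matched with $E_j^*$. Take $\mathcal A=\varnothing$ if there is no such arrow. Let $\mathcal B$ be the set of $r_i$ tokens that finish in $K_i$.

We check that these tokens are active at stage $i$. An inactive token finishes in a starred block or in some $E_h$ with $h<i$, and never in $K_i$. By Corollary 3.7, the tokens in $\mathcal A$ finish in blocks $E_h$ with $h\ge i$. By the same corollary, no token added after stage $i$ finishes in $K_i$. So $\mathcal A$ and $\mathcal B$ are disjoint sets of active tokens.

Suppose a token in $\mathcal A$ is inverted with an active token on its right. At stage $i$, the block $E_j^*$ is leftmost, so both partners lie in it. They remain inverted, which contradicts Definition 1.3.

Suppose a token in $\mathcal B$ is inverted with an active token on its right. The second token also finishes to its right. Positions in blocks to the right of $K_i$ are never active from stage $i$ on. So both tokens finish in $K_i$ and are inverted there, which is again a contradiction. ∎

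*Proof of Theorems 1.2 and 1.5.* Expand every factor of (4.1) by Theorem 2.3. This writes $[\Omega]$ as a finite sum over factor sequences. Each contributes $\prod_iG_{\operatorname{sh}(T_i)}(E_i^*-H_i^*)$, multiplied by the scalar in Definition 1.4.

The first column of $T_i$ is an increasing subsequence of the word defining $U_{T_i}$. So $T_i$ has at most $e_i$ rows by Lemma 4.2, and our sum is the expansion (1.1).

It remains to compute the scalar. In the skew case it is $-1$ raised to the number of letters that leave the involution unchanged. By (B3) and Lemma 3.4, the number of other letters is the codimension of $X_{z(\Omega)}$ in $X_\zeta$. This equals $\operatorname{codim}\Omega$, because $M$ is transverse.

In the symmetric case the scalar is $2$ raised to the number of uses of the first rule in (1.2). Each use removes two of the initial $2e_0$ fixed points, and no other step changes their number. So the exponent is $\kappa(\Omega)$. ∎

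*Proof of Theorem 1.7.* Here $l_0=0$ and $H_0=0$, so (4.1) begins with $N_\theta A(x^0)$ on $2e_0$ positions. Expand this by the second identity of Theorem 2.3, and expand the other factors by the first. The scalars are computed as in the previous proof, which gives both formulas.

Consecutive diagonal entries of $S$ differ by at least $2$, and all entries are less than $2e_0$. Hence $\ell(\lambda)\le e_0$. Lemma 4.2 gives $\ell(\mu_i)\le e_i$ for $i\ge1$.

With these bounds, the polynomials $P_\lambda(x^0)$ are linearly independent. By triangularity, the products $\prod_{i\ge1}s_{\mu_i}(x^i/x^{i-1})$ are linearly independent over the symmetric polynomials in $x^0$. Taking lowest-degree terms gives the asserted independence.

Finally, consider the symmetric case. In the word defining $U_S$, the first entry $a$ of each row is at least $2$ less than every earlier letter. So $a$ and $a+1$ are still fixed points when this letter acts. Each row therefore uses the first rule in (1.2), and $\ell(\lambda)\le\kappa(\Omega)$. ∎

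## 5 Variations

### 5.1 Quivers with a fixed vertex

Fix a nondegenerate form $\omega_0$ on $E_0$, with isometry group $K$. The representations of a symmetric quiver of type $A_{2n+1}$ are the tuples $(\varphi_1,\dots,\varphi_n)$, acted on by $K\times\prod_{i\ge1}\mathrm{GL}(E_i)$. Let $\Omega'$ be an orbit closure for this action. Let $\Omega\subset\mathrm{Rep}$ be the closure of $\mathrm{GL}(e)\cdot(\{\omega_0\}\times\Omega')$.

**Corollary 5.1.** The class $[\Omega']$ is given by the formula for $[\Omega]$ in Theorem 1.5. If all arrows are inward, then it is also given by Theorem 1.7. In the latter formula, only the terms with $S=\emptyset$ survive restriction to a maximal torus.

*Proof.* The part of $\Omega$ where $\omega$ is nondegenerate is $\mathrm{GL}(E_0)\times^K\Omega'$. Hence $[\Omega]$ restricts to $[\Omega']$. On a maximal torus of $K$, the nonzero weights of $E_0$ come in pairs $x,\ominus x$. The cancellation property of $GP_\lambda$ [IN] then gives $GP_\lambda(E_0^*)=0$ for $\lambda\ne\emptyset$. ∎

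### 5.2 Quivers without a form

Our arguments allow $e_0=0$. The form then disappears and $\Omega$ is an ordinary type A quiver locus. So Theorem 1.5 also applies to such loci, in any orientation.

## References

- [Br] M. Brion, The behaviour at infinity of the Bruhat decomposition, *Comment. Math. Helv.* 73 (1998).
- [Bu1] A. S. Buch, Grothendieck classes of quiver varieties, *Duke Math. J.* 115 (2002).
- [Bu2] A. S. Buch, Alternating signs of quiver coefficients, *J. Amer. Math. Soc.* 18 (2005).
- [Bu3] A. S. Buch, Quiver coefficients of Dynkin type, *Michigan Math. J.* 57 (2008).
- [BF] A. S. Buch and W. Fulton, Chern class formulas for quiver varieties, *Invent. Math.* 135 (1999).
- [BKSTY] A. S. Buch, A. Kresch, M. Shimozono, H. Tamvakis, and A. Yong, Stable Grothendieck polynomials and $K$-theoretic factor sequences, *Math. Ann.* 340 (2008).
- [BR] A. S. Buch and R. Rimányi, A formula for non-equioriented quiver orbits of type A, *J. Algebraic Geom.* 16 (2007).
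- [DW] H. Derksen and J. Weyman, Generalized quivers associated to reductive groups, *Colloq. Math.* 94 (2002).
- [FK] S. Fomin and A. N. Kirillov, Grothendieck polynomials and the Yang–Baxter equation, *Proc. FPSAC* (1994).
- [HMP] Z. Hamaker, E. Marberg, and B. Pawlowski, Schur $P$-positivity and involution Stanley symmetric functions, *Int. Math. Res. Not.* (2019).
- [HT] J. Harris and L. W. Tu, On symmetric and skew-symmetric determinantal varieties, *Topology* 23 (1984).
- [IN] T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, *Adv. Math.* 243 (2013).
- [JLP] T. Józefiak, A. Lascoux, and P. Pragacz, Classes of determinantal varieties associated with symmetric and skew-symmetric matrices, *Math. USSR Izv.* 18 (1982).
- [KKR] R. Kinser, A. Knutson, and J. Rajchgot, Three combinatorial formulas for type A quiver polynomials and $K$-polynomials, *Duke Math. J.* 168 (2019).
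- [KLR] R. Kinser, M. Lanini, and J. Rajchgot, Equivariant geometry of symmetric quiver orbit closures, arXiv:2410.06929.
- [KMS] A. Knutson, E. Miller, and M. Shimozono, Four positive formulae for type A quiver polynomials, *Invent. Math.* 166 (2006).
- [Ma] E. Marberg, A symplectic refinement of shifted Hecke insertion, *J. Combin. Theory Ser. A* 173 (2020).
- [MP] E. Marberg and B. Pawlowski, $K$-theory formulas for orthogonal and symplectic orbit closures, *Adv. Math.* 372 (2020).
- [Mi] E. Miller, Alternating formulas for $K$-theoretic quiver polynomials, *Duke Math. J.* 128 (2005).
- [RS] R. W. Richardson and T. A. Springer, The Bruhat order on symmetric varieties, *Geom. Dedicata* 35 (1990).
- [WY] B. J. Wyser and A. Yong, Polynomials for symmetric orbit closures in the flag variety, *Transform. Groups* 22 (2017).
- [Ze] A. V. Zelevinsky, Two remarks on graded nilpotent classes, *Uspekhi Mat. Nauk* 40 (1985).
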